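\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainquestion*}{Main Question}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Prov}{\mathrm{Pr}}
\newcommand{\logic}[1]{\mathsf{#1}}
\newcommand{\gcode}[1]{\ulcorner #1\urcorner}
\newcommand{\N}{\mathbb N}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title[The provability logics of the numerations of a theory]{Diagonalization and universality in the provability logics of the numerations of a theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

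\begin{abstract}
The laws of provability in a theory depend on how its axioms are described. Which systems of laws can occur? I answer this question of Kurahashi for all computably enumerable modal logics. For any consistent, effectively axiomatized extension $T$ of Peano arithmetic, such a logic is the provability logic of a numeration of $T$ if and only if it is consistent, normal, and closed under the rule of diagonalization. The numeration can always be taken $\Sigma_2$. The proof combines the universal algorithm with a cautious enumeration of the axioms. The logics realized include $\logic{KD}$, $\logic{GL.3}$, every consistent computably enumerable normal logic with the fixed-point property, and some undecidable logics.
\end{abstract}

\maketitle

A theory cannot speak of its own theorems until it has been told what its axioms are, and much depends on how it is told. Describe the axioms of Peano arithmetic $\PA$ in the usual way, and $\PA$ cannot prove them consistent. Describe them as Feferman \cite{Fef60} did, accepting an axiom only when it is consistent with the earlier ones, and $\PA$ proves their consistency at once. Yet the two descriptions pick out the same sentences.

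Modal logic keeps account of such differences. Each description of the axioms, or \emph{numeration}, has a provability logic, consisting of the propositional laws that the theory can prove about provability from the axioms so described. Solovay \cite{Sol76} showed that the usual numeration of $\PA$ has the G\"odel--L\"ob logic $\logic{GL}$. Feferman's numeration obeys the law $\neg\Box\bot$, which is inconsistent with $\logic{GL}$, and its laws were investigated by Montagna \cite{Mon78}, Visser \cite{Vis89} and Shavrukov \cite{Sha94}.

More recently, Kurahashi found $\Sigma_2$ numerations whose logic is the least normal logic $\logic K$ \cite{Kur18a}, and others for each of Sacchetti's logics $\logic K+\Box(\Box^np\to p)\to\Box p$ \cite{Kur18b}. He realized $\logic{KD}=\logic K+\neg\Box\bot$ by a Rosser predicate, though not by a numeration \cite{Kur20}, and Kogure and Kurahashi have continued this program with non-normal logics \cite{KK26}. These results treat one logic or one family at a time, using its particular semantics. In the other direction, the arguments of L\"ob \cite{Lob55} and Montague \cite{Mon63} exclude such familiar logics as $\logic{K4}$ and $\logic{S4}$. Where does the boundary lie? The general problem was raised by Kurahashi in the course of this work.

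\begin{mainquestion*}
Which normal modal logics are the provability logic of a numeration of a given theory? Which are the logic of a $\Sigma_2$ numeration?
\end{mainquestion*}

The arguments of L\"ob and Montague are instances of a single modal rule, which permits one to assume finitely many self-referential equations and afterward to discharge them. I shall prove that this rule accounts for the whole boundary among the effectively axiomatized logics.

\begin{maintheorem*}
Let $T$ be a consistent extension of $\PA$ in the language of arithmetic, with a primitive recursive set of axioms. For a computably enumerable set $L$ of modal formulas, the following are equivalent.
\begin{enumerate}
 \item $L$ is the provability logic of a numeration of $T$.
 \item $L$ is the provability logic of a $\Sigma_2$ numeration of $T$.
 \item $L$ is a consistent, diagonally closed, normal modal logic.
\end{enumerate}
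\end{maintheorem*}

In particular, the answer is the same for every such $T$. The theorem covers all finitely or computably axiomatized logics, whether or not they are decidable or Kripke complete. I do not classify the logics that fail to be computably enumerable.

\section{Numerations and the diagonal rule}\label{Section.Diagonal}

Fix $T$ as in the main theorem. By Craig's trick, every computably enumerable extension of $\PA$ has a primitive recursive set of axioms. Let $T_j$ consist of the axioms with G\"odel number below $j$, and let $\Con(T)$ be the usual consistency statement. I use three standard facts, for which see \cite{Lin03}. These are the diagonal lemma for several formulas at once, the consistency of $T+\neg\Con(T)$, and \emph{reflection for finite fragments}: for each $j$ and each sentence $\theta$,
$$T\vdash\ \text{``if $T_j$ proves $\theta$, then $\theta$.''}$$

Modal formulas are built from variables $p_0,p_1,\dots$ by $\bot$, $\to$ and $\Box$. A \emph{normal logic} is a set of formulas that contains the tautologies and $\Box(p\to p')\to(\Box p\to\Box p')$ and is closed under modus ponens, substitution, and necessitation. It is \emph{consistent} if it omits $\bot$.

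\begin{definition}
A formula $\tau(x)$ is a \emph{numeration} of $T$ if $T\vdash\tau(\bar n)$ exactly when $n$ is the G\"odel number of an axiom of $T$. The formula $\Prov_\tau(x)$ asserts that $x$ is provable in first-order logic from sentences satisfying $\tau$. A \emph{realization} $*$ assigns arithmetic sentences to the variables. It extends to all modal formulas by commuting with the connectives and setting $(\Box A)^*=\Prov_\tau(\gcode{A^*})$. The \emph{provability logic} of $\tau$ is
$$\PL_\tau(T)=\{\,A\mid T\vdash A^*\text{ for every realization }*\,\}.$$
\end{definition}

This is always a consistent normal logic. Indeed, $T$ proves that $\Prov_\tau$ is closed under modus ponens. And if $T\vdash\varphi$, then $T\vdash\Prov_\tau(\gcode\varphi)$, because the proof uses finitely many axioms, each provably satisfying $\tau$.

For a normal logic $L$ and a set $E$ of formulas, write $E\vdash_L B$ if $B$ can be obtained from $L\cup E$ by modus ponens and necessitation. Substitution into the members of $E$ is not allowed. Provably equivalent formulas may be exchanged in such derivations, even inside boxes. Also, from $C_1\wedge\dots\wedge C_m\to D$ one may infer $\Box C_1\wedge\dots\wedge\Box C_m\to\Box D$.

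\begin{definition}
A \emph{diagonal system} is a finite set of formulas
$$E=\{\,x_1\leftrightarrow\Box A_1,\ \dots,\ x_m\leftrightarrow\Box A_m\,\},$$
where the \emph{unknowns} $x_i$ are distinct variables, and the $A_i$ are arbitrary formulas, in which the unknowns may occur. A normal logic $L$ is \emph{diagonally closed} if $B\in L$ whenever $E\vdash_L B$ for a diagonal system $E$ none of whose unknowns occurs in $B$.
\end{definition}

This is the simultaneous form of the diagonalization rule in Smory\'nski \cite{Smo85}; his fixed point algebras \cite{Smo82} are a related algebraic notion. Montague's paradox is the derivation of $\bot$ from $x\leftrightarrow\Box\neg x$ using the law $\Box p\to p$. L\"ob's argument is the derivation of $\Box(\Box p\to p)\to\Box p$ from $x\leftrightarrow\Box(x\to p)$ using the law $\Box p\to\Box\Box p$. The easy half of the main theorem, which is essentially folklore, says that all such arguments are sound.

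\begin{theorem}\label{Theorem.Necessity}
For every numeration $\tau$ of $T$, the logic $\PL_\tau(T)$ is diagonally closed.
\end{theorem}

\begin{proof}
Let $L=\PL_\tau(T)$. Induction on derivations shows, for any set $E$ and any realization $*$, that
\begin{equation}\label{Equation.Soundness}
\text{if $E\vdash_LB$ and $T\vdash A^*$ for all $A\in E$, then $T\vdash B^*$.}
\end{equation}
Suppose now that $E$ is a diagonal system whose unknowns do not occur in $B$, and that $E\vdash_LB$. Assign any sentences to the variables other than the unknowns. The G\"odel number of $A_i^*$ is then a primitive recursive function of the sentences assigned to the unknowns. By the diagonal lemma we can choose those sentences so that $T\vdash x_i^*\leftrightarrow\Prov_\tau(\gcode{A_i^*})$ for all $i$. Hence $T\vdash B^*$ by \eqref{Equation.Soundness}. The assignment to the variables of $B$ was arbitrary, and so $B\in L$.
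\end{proof}

For the converse there is a preliminary difficulty. In designing a numeration we may hope to control which sentences count as provable, but we cannot control which sentences are true. Fortunately, a diagonally closed logic makes no demands of the second kind. Call a formula \emph{modalized} if it is a Boolean combination of formulas beginning with $\Box$.

\begin{lemma}\label{Lemma.Modalized}
Every member of a diagonally closed normal logic $L$ is a tautological consequence of modalized members of $L$.
\end{lemma}

\begin{proof}
Write $A\in L$ as $F(\vec p,\Box C_1,\dots,\Box C_m)$, where $F$ is Boolean and $\vec p$ lists the variables of $A$. For a list $\vec e$ of truth constants, let $A_{\vec e}=F(\vec e,\Box C_1,\dots,\Box C_m)$, leaving the $C_i$ unchanged. These formulas are modalized and together tautologically imply $A$. So it suffices to show that each of them is in $L$.

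Let $d$ be the modal depth of $A$, and take new variables $x_1,\dots,x_d$. Put
$$u=\neg A_{\vec e}\wedge x_1\wedge\dots\wedge x_d,\qquad E=\{\,x_j\leftrightarrow\Box^j\neg u\mid 1\leq j\leq d\,\},$$
and let $p_i'=(u\wedge e_i)\vee(\neg u\wedge p_i)$. Since $\neg u$ implies $p_i'\leftrightarrow p_i$, and each $C_k$ has depth less than $d$, the logic $\logic K$ proves
$$\Box\neg u\wedge\dots\wedge\Box^d\neg u\ \to\ \bigl(\Box C_k(\vec p\,')\leftrightarrow\Box C_k(\vec p)\bigr).$$
Meanwhile, $u$ implies $p_i'\leftrightarrow e_i$. Therefore $E\vdash_L u\to(A(\vec p\,')\leftrightarrow A_{\vec e})$. But $A(\vec p\,')\in L$, and $u$ implies $\neg A_{\vec e}$, and so $E\vdash_L\neg u$. Necessitation now yields every $x_j$, and with $\neg u$ these give $A_{\vec e}$. By diagonal closure, $A_{\vec e}\in L$.
\end{proof}

\section{A universal cautious numeration}\label{Section.Construction}

The remaining implication of the main theorem holds in a uniform version, with one realization that refutes all the nontheorems.

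\begin{theorem}\label{Theorem.Sufficiency}
Let $L$ be a consistent, diagonally closed, computably enumerable normal logic. There are a $\Sigma_2$ numeration $\tau$ of $T$ and a realization $\circ$ such that for every modal formula $A$,
$$A\in L\quad\Longleftrightarrow\quad A\in\PL_\tau(T)\quad\Longleftrightarrow\quad T\vdash A^\circ.$$
\end{theorem}

The construction joins two ideas from Hamkins's study of nonlinearity in consistency strength \cite{Ham22}. His universal computable function searches for a proof that it does not have a certain finite behavior, and on finding one it behaves in just that way. Consequently a consistent theory can exclude none of the behaviors. His cautious enumerations list the axioms of a theory until some sign of trouble appears, and then settle for a finite fragment. Our numeration will be cautious in this sense. Its sign of trouble will be a proof that \emph{its own provability predicate} does not behave in some way that $L$ permits, and on stopping it will supply an extra axiom to bring about that very behavior.

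These ideas have a history. The universal function descends from Kripke's flexible formulas \cite{Kri62} and Woodin's universal algorithm \cite{Woo11}. Using reflection to push the search beyond the standard stages is a feature of Woodin's theorem and of Hamkins's proof of it \cite{Ham18}. Stopping at a finite fragment goes back to Feferman \cite{Fef60}. Proof predicates that change their behavior after a nonstandard event were introduced by Guaspari and Solovay \cite{GS79}, and they are a mainstay of Kurahashi's work. The new point here is lemma \ref{Lemma.Simulation}. It shows that universality, together with diagonal closure, keeps the demands of $L$ from ever becoming unsatisfiable or implying more than they should.

Fix $L$ as in the theorem. Enumerate its modalized members primitive recursively, and let $L_j$ be the finite set enumerated by step $j$. We shall define $\tau(x)$ together with an auxiliary formula $q(x)$, and the realization will be
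$$p_i^\circ=q(\bar\imath).$$
By the diagonal lemma, the definitions of $\tau$ and $q$ may use the G\"odel numbers of these two formulas. So they may refer to the sentences $\Prov_\tau(\gcode\varphi)$, which I abbreviate as $\Prov(\varphi)$, and to the translations $A^*$. The definitions below are made inside $\PA$.

Let $S_j$ be the set of sentences with G\"odel number below $j$. An \emph{instance} is an enumerated modalized formula $A=F(\Box C_1,\dots,\Box C_m)$, with $F$ Boolean, together with an assignment $*$ of sentences to its variables. A set $Y$ of sentences \emph{satisfies} the instance if $F$ comes out true when $\Box C_k$ is read as ``$C_k^*\in Y$.'' The instance is \emph{due at stage $j+1$} if $A\in L_j$ and $C^*\in S_j$ for every subformula $C$ of $A$. Nothing is due at stage $0$. Thus finitely many instances are due at each stage, and each instance is due at all sufficiently large stages.

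\begin{definition}
A \emph{pattern} at stage $j$ is a pair $s=(Y,Z)$ with $Y\subseteq S_j$ and $Z\subseteq\{0,\dots,j-1\}$. It is \emph{admissible} if
\begin{enumerate}
 \item[(a)] every sentence of $S_j$ that is provable from $T_j\cup Y$ belongs to $Y$, and
 \item[(b)] $Y$ satisfies every instance due at stage $j$.
\end{enumerate}
Its \emph{description} $D(s)$ is the arithmetic sentence
$$\bigwedge_{\varphi\in Y}\Prov(\varphi)\ \wedge\bigwedge_{\varphi\in S_j\smallsetminus Y}\neg\Prov(\varphi)\ \wedge\ \bigwedge_{i\in Z}q(\bar\imath)\ \wedge\bigwedge_{i<j,\ i\notin Z}\neg q(\bar\imath).$$
Stage $j$ \emph{fires} if $T_{j+1}$ refutes the description of some admissible pattern at stage $j$.
\end{definition}

The unique pattern at stage $0$ is admissible. To \emph{adopt} an admissible pattern $(Y,Z)$ at stage $j$ is to let $q$ hold exactly of the members of $Z$, and to let $\tau$ hold exactly of the members of $T_j$ and of the single sentence $\bar\jmath=\bar\jmath\wedge\bigwedge Y$. The first conjunct ensures that this extra axiom is nonstandard whenever $j$ is. By condition (a), adoption has the effect that
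\begin{equation}\label{Equation.Adoption}
\text{for }\varphi\in S_j,\qquad\Prov(\varphi)\text{ holds if and only if }\varphi\in Y.
\end{equation}

We should like to adopt a refuted pattern as soon as a stage fires. But whether any stage ever fires is a $\Sigma_2$ question, and to keep $\tau$ at the level $\Sigma_2$ we shall impose a deadline on the search. Let $\Gamma$ be the computably enumerable propositional theory, with an atom ``$\varphi\in Y$'' for each sentence $\varphi$, whose axioms say the following:
\begin{itemize}
 \item $Y$ satisfies the instance $(A,*)$, for each instance;
 \item if $X\subseteq Y$ then $\varphi\in Y$, for each finite $X$ and each $\varphi$ provable from $T\cup X$.
\end{itemize}
If $T$ is inconsistent, the \emph{deadline} is the least $b$ for which $T_b$ is inconsistent. If $T$ is consistent but $\Gamma$ is not, the deadline is the least $b$ such that the axioms of $\Gamma$ enumerated in $b$ steps are inconsistent. If both are consistent, there is no deadline. We now define $\tau$ and $q$ by three cases.
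\begin{enumerate}
 \item There is a deadline $b$, and some stage $j\leq b$ fires. Take the first such stage, and adopt the least admissible pattern there whose description is refuted by $T_{j+1}$.
 \item There is a deadline $b$, and no stage $j\leq b$ fires. Take the last stage $j\leq b$ that has an admissible pattern, and adopt the least such pattern.
 \item There is no deadline. Define a set $Y_\infty$ satisfying $\Gamma$ by going through the sentences in order, omitting each one whenever this is consistent with $\Gamma$ and the earlier decisions. Let $\tau$ hold of the axioms of $T$ and of those members of $Y_\infty$ that are not theorems of $T$. Let $q$ hold of nothing.
\end{enumerate}
For each $x$, this procedure decides $\tau(x)$ and $q(x)$ by asking finitely many $\Sigma_1$ questions, and $\PA$ proves that it terminates. So the diagonal lemma provides $\tau$ and $q$ as $\Sigma_2$ formulas. In the third case $Y_\infty$ is closed under consequence over $T$, provably in $\PA$, and so
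\begin{equation}\label{Equation.Limit}
\Prov(\varphi)\text{ holds if and only if }\varphi\in Y_\infty.
\end{equation}

The first lemma expresses the universality of the construction.

\begin{lemma}\label{Lemma.Universality}
If a model $M\models T$ has a nonstandard deadline, then no standard stage fires in $M$.
\end{lemma}

\begin{proof}
Otherwise the first stage $j$ that fires is standard, and hence precedes the deadline. So $M$ adopts a pattern $s$ at stage $j$ for which it thinks that $T_{j+1}$ refutes $D(s)$. Since $j$ is standard, $D(s)$ is a standard sentence, and it is false in $M$ by reflection for $T_{j+1}$. But it is true in $M$, by \eqref{Equation.Adoption} and the definition of $q$.
\end{proof}

\section{Reading arithmetic back into modal logic}\label{Section.Simulation}

There is still an apparent circle to be broken. The logic constrains $\Prov$, these constraints give $T$ new theorems, and the new theorems constrain $\Prov$ further. Might the process end in a contradiction, or in a law that is not in $L$? I shall show that any finite part of the process can be reproduced in $L$ from one diagonal system. The idea is that by universality, each admissible pattern can be completed to a consistent assignment of truth values to the other sentences under consideration. Choosing one completion for each pattern turns those sentences into Boolean functions of the provability assertions.

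\begin{lemma}\label{Lemma.Simulation}
Suppose that $M\models T$ has a nonstandard deadline.
\begin{enumerate}
 \item In $M$, every standard stage has an admissible pattern.
 \item If $T\vdash A^\circ$, then $A\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a standard $n$. Until further notice, admissibility and first-order provability are meant in the sense of $M$. The patterns and the due instances at standard stages are the same in $M$ as in the standard model. All modal derivations are standard. Let
$$U=S_n\cup\{\,\Prov(\varphi)\mid\varphi\in S_n\,\}\cup\{\,q(\bar\imath)\mid i<n\,\},$$
a standard finite set of sentences.

For a pattern $s=(Y,Z)$ at stage $n$ and for $j\leq n$, let $s\rest j$ be the pattern $(Y\cap S_j,\,Z\cap\{0,\dots,j-1\})$ at stage $j$. Let $k$ be the largest $j\leq n$ for which $s\rest j$ is admissible. By lemma \ref{Lemma.Universality}, the theory $T_{k+1}+D(s\rest k)$ is consistent. Choose an assignment $v_s$ of truth values to the members of $U$ that is consistent with it. This theory includes the corresponding theories for smaller $j$, and so:
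\begin{equation}\label{Equation.Completion}
\text{whenever $s\rest j$ is admissible, $v_s$ is consistent with $T_{j+1}+D(s\rest j)$.}
\end{equation}

For $\varphi\in S_n$, take distinct variables $x_\varphi$ other than $p_0,\dots,p_{n-1}$. Let $\chi_s$ be the conjunction of literals that describes $s=(Y,Z)$, with $x_\varphi$ expressing $\varphi\in Y$ and $p_i$ expressing $i\in Z$. The formulas $\chi_s$ are mutually exclusive and exhaustive. For $\varphi\in U$ and $j\leq n$, define
$$h(\varphi)=\bigvee\{\,\chi_s\mid v_s\text{ makes }\varphi\text{ true}\,\},\qquad a_j=\bigvee\{\,\chi_s\mid s\rest j\text{ is admissible}\,\}.$$
Our diagonal system is
$$E=\{\,x_\varphi\leftrightarrow\Box h(\varphi)\mid\varphi\in S_n\,\}.$$

I claim that $E\vdash_La_j$ for every $j\leq n$. The formula $a_0$ is a tautology. Assume that $E\vdash_La_j$, where $j\leq n$. This has three consequences.
\begin{enumerate}
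 \item[(i)] If $G$ is Boolean, $\varphi_1,\dots,\varphi_m\in U$, and $T_{j+1}$ proves $G(\varphi_1,\dots,\varphi_m)$, then $E\vdash_LG(h(\varphi_1),\dots,h(\varphi_m))$.
 \item[(ii)] $E\vdash_Lh(\Prov(\varphi))\leftrightarrow x_\varphi$ for $\varphi\in S_j$, and $E\vdash_Lh(q(\bar\imath))\leftrightarrow p_i$ for $i<j$.
 \item[(iii)] Suppose that the translation under $*$ of every subformula of $C$ lies in $S_j$. Let $C^h$ be the result of substituting $h(p^*)$ for each variable $p$ of $C$. Then $E\vdash_Lh(C^*)\leftrightarrow C^h$.
\end{enumerate}
For (i) and (ii), notice that $\chi_s$ tautologically gives each $h(\varphi)$ the value $v_s(\varphi)$. By \eqref{Equation.Completion}, the formulas in question follow tautologically from each disjunct of $a_j$, and hence from $a_j$. Statement (iii) is proved by induction on $C$. Variables are trivial, and the cases of $\bot$ and $\to$ follow from (i). If $C=\Box B$, then $C^*=\Prov(B^*)$ with $B^*\in S_j$. Using in turn (ii), the system $E$, and the induction hypothesis, we derive the equivalence of
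$$h(\Prov(B^*)),\qquad x_{B^*},\qquad\Box h(B^*),\qquad\Box B^h.$$

Now suppose that $j<n$, and let us derive $a_{j+1}$. It is tautologically equivalent to a conjunction of formulas of two kinds, which express conditions (a) and (b) at stage $j+1$.

Condition (a) contributes the formulas $\bigwedge_{\psi\in X}x_\psi\to x_\varphi$, where $X\cup\{\varphi\}\subseteq S_{j+1}$ and $T_{j+1}\cup X$ proves $\varphi$. By (i) we derive $\bigwedge_{\psi\in X}h(\psi)\to h(\varphi)$. Normality then gives $\bigwedge_{\psi\in X}\Box h(\psi)\to\Box h(\varphi)$, and $E$ converts this to the required formula.

Condition (b) contributes $F(x_{C_1^*},\dots,x_{C_m^*})$ for each instance $(A,*)$ due at stage $j+1$, where $A=F(\Box C_1,\dots,\Box C_m)$. The definition of ``due'' ensures that (iii) applies to each $C_k$. So by $E$ and (iii), this formula is equivalent to $F(\Box C_1^h,\dots,\Box C_m^h)$. That is a substitution instance of $A$, and therefore belongs to $L$. This proves the claim, and with it (i)--(iii) for $j=n$.

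If stage $n$ had no admissible pattern, then $a_n$ would be the empty disjunction, and so $E\vdash_L\bot$. Diagonal closure would give $\bot\in L$, contrary to hypothesis. This proves statement (1).

For statement (2), suppose that $T$ really proves $A^\circ$. Take $n$ so large that $T_n$ proves $A^\circ$, the variables of $A$ are among $p_0,\dots,p_{n-1}$, and $C^\circ\in S_n$ for every subformula $C$ of $A$. The standard proof exists also in $M$, and so $E\vdash_Lh(A^\circ)$ by (i). By (iii) we obtain $E\vdash_LA^h$, where $A^h$ has $h(q(\bar\imath))$ in place of $p_i$. By (ii), therefore, $E\vdash_LA$. No unknown of $E$ occurs in $A$, and so $A\in L$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Theorem.Sufficiency}]
Let $M_0$ be a model of $T+\neg\Con(T)$. It has a deadline, which is nonstandard because $T$ proves each of its finite fragments consistent. So lemma \ref{Lemma.Simulation} applies to $M_0$, and we conclude that $T\vdash A^\circ$ implies $A\in L$.

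It follows also that $\Gamma$ is really consistent. Given finitely many of its axioms, take a standard $n$ so large that the instances concerned are due at stage $n$, the sentences concerned lie in $S_n$, and the proofs concerned use only axioms of $T_n$. If $(Y,Z)$ is admissible at stage $n$ in $M_0$, then $Y$ satisfies the given axioms. Consequently, in \emph{every} model of $T$, the deadline is nonstandard if it exists.

Now let $M$ be any model of $T$. Suppose first that $M$ has a deadline. Then it adopts an admissible pattern $(Y,Z)$ at some stage $j$. This stage is nonstandard, by lemma \ref{Lemma.Universality} in the first case of the definition and by lemma \ref{Lemma.Simulation}(1) in the second. So every standard instance $(A,*)$ is due at stage $j$ and is satisfied by $Y$. By \eqref{Equation.Adoption}, this says precisely that $M\models A^*$. Moreover, the standard numbers satisfying $\tau$ in $M$ are exactly the axioms of $T$, because $T_j$ includes all the standard axioms and the extra axiom is nonstandard.

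Suppose instead that $M$ has no deadline. Then $Y_\infty$ satisfies every instance $(A,*)$, and so for the standard ones $M\models A^*$ by \eqref{Equation.Limit}. Again all the axioms of $T$ satisfy $\tau$ in $M$.

Thus $T\vdash\tau(\bar n)$ whenever $n$ is an axiom, while $M_0\models\neg\tau(\bar n)$ whenever it is not. So $\tau$ is a numeration of $T$. We have also shown that every modalized member of $L$ is in $\PL_\tau(T)$, and so $L\subseteq\PL_\tau(T)$ by lemma \ref{Lemma.Modalized}. Since $A\in\PL_\tau(T)$ implies $T\vdash A^\circ$, the cycle of implications is complete.
\end{proof}

Theorems \ref{Theorem.Necessity} and \ref{Theorem.Sufficiency} together establish the main theorem. One cannot replace $\Sigma_2$ by $\Sigma_1$. If $\tau$ is $\Sigma_1$, then provable $\Sigma_1$-completeness gives the law $\Box p\to\Box\Box p$, and so $\PL_\tau(T)$ includes $\logic{GL}$.

\section{Old and new instances of the classification}\label{Section.Instances}

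To realize a logic, it now suffices to solve modal equations. A normal logic $L$ has the \emph{fixed-point property} if, for every formula $A(x)$ in which $x$ occurs only inside boxes, there is a formula $B$ in the other variables of $A$ with $B\leftrightarrow A(B)$ in $L$. The logic $\logic{GL}$ has this property by the de Jongh--Sambin theorem (see \cite{Smo85}), and Sacchetti \cite{Sac01} proved it for his logics. The property passes to all normal extensions.

\begin{theorem}\label{Theorem.Criteria}
A normal logic $L$ is diagonally closed in each of the following cases.
\begin{enumerate}
 \item $L$ has the fixed-point property.
 \item $L$ is the logic of a class of Kripke frames, each of which is either conversely well-founded, or else finitely branching and without loops or cycles.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be a diagonal system whose unknowns do not occur in $B$.

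In the first case, suppose that $E\vdash_LB$. Substitute a fixed point of $\Box A_1$ for $x_1$ throughout the derivation. The first equation becomes a member of $L$, the other equations become a smaller diagonal system, and $B$ is unchanged. By induction on the size of the system, $B\in L$.

In the second case, suppose that $B\notin L$, and take a model refuting $B$ on one of the frames. It suffices to reassign the unknowns so that $E$ holds at every world, for then everything derivable from $E$ holds at every world, while $B$ still fails. The equations at a world prescribe the values of the unknowns there in terms of values at worlds reachable from it in one or more steps. On a conversely well-founded frame, we can solve them by recursion. On a finitely branching frame, each equation at each world involves only finitely many values. If there are no loops or cycles, the equations at any finite set of worlds can be solved by assigning values arbitrarily outside the set, and then treating each world of the set after all those it can reach. A simultaneous solution exists by propositional compactness.
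\end{proof}

\begin{corollary}\label{Corollary.Examples}
Each of the following is the provability logic of a $\Sigma_2$ numeration of $T$:
\begin{enumerate}
 \item every consistent computably enumerable normal logic with the fixed-point property, and in particular every such extension of $\logic{GL}$, such as $\logic{GL.3}$;
 \item the logics $\logic K$, $\logic{KD}$, and $\logic K+(\Box p\leftrightarrow\Diamond p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from theorem \ref{Theorem.Criteria}(1) and the main theorem. The logics $\logic K$ and $\logic{KD}$ are complete for finite frames and finite serial frames, respectively. By unraveling, they are complete for finitely branching trees and serial finitely branching trees. The last logic is that of $\N$ under the successor relation. So theorem \ref{Theorem.Criteria}(2) applies to all three.
\end{proof}

This includes Kurahashi's theorems for $\logic K$ and for Sacchetti's logics. The main theorem also determines what follows from any proposed derivability conditions. For a normal logic $L$, let $L^\delta$ be the least diagonally closed normal logic containing it. This is obtained by closing $L$ under effective finitary rules, and so it is computably enumerable if $L$ is.

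\begin{corollary}\label{Corollary.Closure}
Let $L$ be a computably enumerable normal logic. Some numeration of $T$ obeys all the laws of $L$ if and only if $L^\delta$ is consistent. In that case, the laws common to all such numerations are exactly those of $L^\delta$, and a single $\Sigma_2$ numeration obeys no others.
\end{corollary}

\begin{proof}
If $L\subseteq\PL_\tau(T)$, then $L^\delta\subseteq\PL_\tau(T)$ by theorem \ref{Theorem.Necessity}. If $L^\delta$ is consistent, apply theorem \ref{Theorem.Sufficiency} to it.
\end{proof}

So whenever a limitative theorem in the style of G\"odel, L\"ob or Montague derives one modal law from others for all numerations, it has a proof using only the normal modal rules and diagonalization. The other resources of arithmetic, such as witness comparison and partial truth predicates, yield no further theorems of this form.

\begin{corollary}
There is a $\Sigma_2$ numeration of $T$ whose provability logic is undecidable.
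\end{corollary}

\begin{proof}
Let $X$ be an undecidable computably enumerable set of positive integers, and let $\gamma_n=\Diamond\Box\bot\wedge\Diamond^{n+1}\Box\bot$. For $m\geq1$, let $F_m$ be the frame with worlds $c_0,\dots,c_m$, in which $c_{i+1}$ sees only $c_i$ and $c_0$ sees nothing, together with a root that sees $c_0$ and $c_m$. For $n\geq 1$, the formula $\gamma_n$ is true somewhere in $F_m$ exactly when $n=m$.

Let $L=\logic K+\{\,\neg\gamma_n\mid n\in X\,\}$. By theorem \ref{Theorem.Criteria}(2), the logic $L^\delta$ is contained in the logic of $F_m$ for every positive $m\notin X$. So $L^\delta$ is consistent, and for $n\geq1$ it contains $\neg\gamma_n$ exactly when $n\in X$. Now apply corollary \ref{Corollary.Closure}.
\end{proof}

\section{Is it still the same theory?}\label{Section.Accuracy}

A numeration is required to get the axioms right in its provable instances. One might reasonably ask for more, since Hamkins's cautious enumerations also define the intended axioms in the standard model. Call a numeration \emph{accurate} if in $\N$ it holds exactly of the axioms of $T$.

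Accuracy cannot always be had. If $T$ is sound and $\Box p\vee\Box\neg p$ is in $\PL_\tau(T)$, then the theory defined by $\tau$ in $\N$ is complete, and so it is not $T$. For a large class of logics, however, our numeration is accurate as it stands.

\begin{theorem}\label{Theorem.Accurate}
Let $L$ be as in theorem \ref{Theorem.Sufficiency}. Suppose that $L$ is axiomatized over $\logic K$ by formulas each of which is either $\neg\Box\bot$ or has the form
$$\Box A_1\wedge\dots\wedge\Box A_m\to\Box B,\qquad\text{where }\{A_1,\dots,A_m\}\vdash_LB.$$
Then the numeration constructed in section \ref{Section.Construction} is accurate.
\end{theorem}

\begin{proof}
We saw that $\Gamma$ is consistent, and so the standard model has no deadline. Let $\Theta$ be the set of theorems of $T$. Every set satisfying $\Gamma$ includes $\Theta$. If $\Theta$ itself satisfies $\Gamma$, therefore, then $Y_\infty=\Theta$, and $\tau$ holds only of the axioms of $T$. Since $\Theta$ is deductively closed, we need only check that it satisfies every instance.

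Fix a realization $*$. Evaluate modal formulas classically, making all variables true and making $\Box C$ true exactly when $T\vdash C^*$. I claim that all members of $L$ come out true. Tautologies and modus ponens present no difficulty, and the distribution axiom is true because $\Theta$ is closed under modus ponens. If $C\in L$, then $\Box C$ is true by theorem \ref{Theorem.Sufficiency}, which takes care of necessitation. The axiom $\neg\Box\bot$ is true because $T$ is consistent. Finally, the relation $\{A_1,\dots,A_m\}\vdash_LB$ is preserved by substitution, and so every substitution instance of the remaining axioms is true by \eqref{Equation.Soundness}.
\end{proof}

The hypothesis holds for $\logic K$, $\logic{KD}$, $\logic{GL}$ and Sacchetti's logics. The case of $\logic{KD}$ is perhaps the most striking.

\begin{corollary}
There is a $\Sigma_2$ numeration of $\PA$ that defines exactly the axioms of $\PA$ in the standard model and whose provability logic is exactly $\logic{KD}$.
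\end{corollary}

With its axioms so described, $\PA$ proves its own consistency, as it does with Feferman's description. But it proves no modal law about itself beyond those that follow from this in every normal logic.

\section{Two remaining challenges}

The proof suggests two ways to continue. First, the definition of $\PL_\tau(T)$ quantifies over all realizations, and so on its face this logic is only $\Pi^0_2$. Theorem \ref{Theorem.Necessity} applies regardless of complexity, but the construction relied on an enumeration of $L$. There are further constraints in general. For example, the variable-free members of $\PL_\tau(T)$ always form a computably enumerable set.

\begin{question}
Which logics that are not computably enumerable, if any, are provability logics of numerations of $T$?
\end{question}

Second, for sound $T$, accuracy imposes a disjunction property: if $T$ proves $\Prov_\tau(\gcode\varphi)\vee\Prov_\tau(\gcode\psi)$, then it proves $\varphi$ or proves $\psi$. Theorem \ref{Theorem.Accurate} meets this demand by avoiding disjunctive axioms altogether.

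\begin{question}
Is there a modal criterion, refining diagonal closure, that characterizes the computably enumerable provability logics of the accurate numerations of $\PA$?
\end{question}

An answer would identify exactly which modal laws are forced on a description of the axioms by the requirement that it be true.

\begin{thebibliography}{Kur18b}

\bibitem[Fef60]{Fef60} S. Feferman, \emph{Arithmetization of metamathematics in a general setting}, Fund. Math. 49 (1960), 35--92.

\bibitem[GS79]{GS79} D. Guaspari and R. M. Solovay, \emph{Rosser sentences}, Ann. Math. Logic 16 (1979), 81--99.

\bibitem[Ham18]{Ham18} J. D. Hamkins, \emph{The modal logic of arithmetic potentialism and the universal algorithm}, arXiv:1801.04599, 2018.

\bibitem[Ham22]{Ham22} J. D. Hamkins, \emph{Nonlinearity and illfoundedness in the hierarchy of large cardinal consistency strength}, arXiv preprint, August 2022.

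\bibitem[KK26]{KK26} H. Kogure and T. Kurahashi, \emph{Modal logics of conjunctively closed provability predicates}, arXiv:2607.08730, 2026.

\bibitem[Kri62]{Kri62} S. A. Kripke, \emph{``Flexible'' predicates of formal number theory}, Proc. Amer. Math. Soc. 13 (1962), 647--650.

\bibitem[Kur18a]{Kur18a} T. Kurahashi, \emph{Arithmetical completeness theorem for modal logic $\logic K$}, Studia Logica 106 (2018), 219--235.

\bibitem[Kur18b]{Kur18b} T. Kurahashi, \emph{Arithmetical soundness and completeness for $\Sigma_2$ numerations}, Studia Logica 106 (2018), 1181--1196.

\bibitem[Kur20]{Kur20} T. Kurahashi, \emph{Rosser provability and normal modal logics}, Studia Logica 108 (2020), 597--617.

\bibitem[Lin03]{Lin03} P. Lindstr\"om, \emph{Aspects of Incompleteness}, second edition, Lecture Notes in Logic 10, Association for Symbolic Logic, 2003.

\bibitem[L\"ob55]{Lob55} M. H. L\"ob, \emph{Solution of a problem of Leon Henkin}, J. Symbolic Logic 20 (1955), 115--118.

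\bibitem[Mon63]{Mon63} R. Montague, \emph{Syntactical treatments of modality, with corollaries on reflexion principles and finite axiomatizability}, Acta Philos. Fennica 16 (1963), 153--167.

\bibitem[Mon78]{Mon78} F. Montagna, \emph{On the algebraization of a Feferman's predicate}, Studia Logica 37 (1978), 221--236.

\bibitem[Sac01]{Sac01} L. Sacchetti, \emph{The fixed point property in modal logic}, Notre Dame J. Formal Logic 42 (2001), 65--86.

\bibitem[Sha94]{Sha94} V. Yu. Shavrukov, \emph{A smart child of Peano's}, Notre Dame J. Formal Logic 35 (1994), 161--185.

\bibitem[Smo82]{Smo82} C. Smory\'nski, \emph{Fixed point algebras}, Bull. Amer. Math. Soc. (N.S.) 6 (1982), 317--356.

\bibitem[Smo85]{Smo85} C. Smory\'nski, \emph{Self-Reference and Modal Logic}, Springer, 1985.

\bibitem[Sol76]{Sol76} R. M. Solovay, \emph{Provability interpretations of modal logic}, Israel J. Math. 25 (1976), 287--304.

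\bibitem[Vis89]{Vis89} A. Visser, \emph{Peano's smart children: a provability logical study of systems with built-in consistency}, Notre Dame J. Formal Logic 30 (1989), 161--196.

\bibitem[Woo11]{Woo11} W. H. Woodin, \emph{A potential subtlety concerning the distinction between determinism and nondeterminism}, in: Infinity: New Research Frontiers, Cambridge University Press, 2011, 119--129.

\end{thebibliography}

\end{document}
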